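# Small Solutions, Completeness, and Floquet Series for Delay-Differential Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation
$$\dot x(t)=-\alpha(t)x(t)-\beta(t)x(t-1)$$
with measurable coefficients and $\beta$ of one sign. Under a uniform integrability condition, satisfied for example if $\alpha$, $\beta$ and $1/\beta$ are bounded, no nontrivial solution decays faster than every exponential, and the solutions of constant lap number span a dense subspace of the phase space. In particular, for periodic coefficients with $\alpha$, $\beta$ and $\log|\beta|$ locally integrable, the Floquet solutions are complete, whatever the ratio of the period to the delay. Convergence of Floquet series, by contrast, depends on the arithmetic of this ratio. For smooth coefficients the series converge for almost every period, while for an explicit trigonometric coefficient they diverge for a residual set of periods. The main tool is a Weierstrass theorem for iterated weighted integrals.

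## 1. Introduction

This paper is concerned with two classical questions about the equation
$$\dot x(t)=-\alpha(t)x(t)-\beta(t)x(t-1) \tag{1.1}$$
with a signed feedback, meaning that $\beta$ is positive almost everywhere or negative almost everywhere. The first is whether a nontrivial solution can be *small*, that is, can tend to zero faster than every exponential. The second, for periodic coefficients, is whether the Floquet solutions are *complete*, that is, span a dense subspace of $X=C([-1,0])$. Together they decide whether Floquet theory accounts for all solutions of (1.1).

For autonomous equations both questions are well understood, through the work of Henry [13] and Verduyn Lunel; see [12]. For periodic equations completeness can fail. In Zverkin's example $\dot x(t)=\sin(2\pi t)x(t-1)$ the only Floquet multiplier is $1$. The positive results, from Hahn [11] to Kaashoek and Verduyn Lunel [16], concern commensurable periods and delays, for which the eigenvalue problem reduces to a system of ordinary differential equations. However, the linearization about a periodic orbit of a nonlinear equation has a period which cannot be prescribed, and no such reduction is available when it is irrational.

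For signed feedback one has the lap number, which counts sign changes in a delay interval; see Mallet-Paret [19], Mallet-Paret and Sell [21], and, for a recent account, Balázs and Garab [1]. Cao [5] showed, for coefficients with suitable bounds, that a small solution must have infinite lap number at all times. This possibility has been excluded under analyticity assumptions (see Cooke and Verduyn Lunel [8]) and for solutions on a global attractor (see [19], [21], and Garab [10]). To our knowledge it has remained open for arbitrary solutions, even with $C^\infty$ periodic coefficients.

The work closest to ours is that of Mallet-Paret and Nussbaum [20]. Using positivity of exterior powers of the solution operator, they proved that if the coefficients are periodic and locally integrable, with $\beta$ of one sign and bounded away from zero, then every admissible lap number carries its full share of Floquet multipliers. This determines how many Floquet solutions there are, but not what they span.

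We answer both questions under hypotheses weaker than those of [20, Theorem 5.1], and without assuming periodicity. Theorem 2.1, the Finiteness Theorem, states that every nontrivial solution has finite lap number after a finite time and decays at most exponentially. Theorem 3.1, the Completeness Theorem, states that the solutions on $\mathbf R$ with a given constant lap number form a space of dimension at most two, and that these spaces together span a dense subspace of $X$. Every solution has an asymptotic expansion in these spaces, and is determined by it. The spaces are the counterpart of the Floquet bundles of Chow, Lu, and Mallet-Paret [6] for parabolic equations. Completeness of Floquet solutions for every period is Corollary 3.2.

One may then ask whether the expansion converges. For smooth coefficients and almost every period it does, for $t>4$ (Theorem 5.1). But for
$$\dot x(t)=-\big(2+\cos(2\pi t/\gamma)\big)x(t-1) \tag{1.2}$$
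and a residual set of $\gamma$, the Floquet series of a generic solution diverges in $X$ at every time (Theorem 6.1). Thus completeness cannot be improved to convergence for all periods, even for analytic coefficients.

The central step is Proposition 2.3. A solution whose lap number remains infinite vanishes along a progression $t_0+n$, and hence annihilates a sequence of iterated integrals of the coefficient. We prove that these generalized polynomials are dense. Their determinants are integrals over interlacing variables, as in [17] and [20, Proposition 4.2]. Estimating the $n\times n$ determinants to within a factor $C^{n^2}$ is enough, and requires no regularity of the coefficient.

Sections 2 and 3 derive the two main theorems from Proposition 2.3, which is proved in Section 4. Sections 5 and 6 treat convergence and divergence.

## 2. Small Solutions and Lap Numbers

We give $X$ the supremum norm and write $x_t(\theta)=x(t+\theta)$ for $\theta\in[-1,0]$. A *solution on* $[\tau,\infty)$ is a continuous function on $[\tau-1,\infty)$ which satisfies the integrated equation on $[\tau,\infty)$. An *entire* solution is a solution on $\mathbf R$. Put $\log^-r=\max\{-\log r,0\}$. Our standing hypothesis is the following.

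**(H)** *There is $\delta\in\{-1,1\}$ with $\delta\beta>0$ almost everywhere, and there is an increasing convex function $\Phi:[0,\infty)\to[0,\infty)$, with $\Phi(r)/r\to\infty$ as $r\to\infty$, such that*
$$\sup_{t\in\mathbf R}\int_t^{t+1}\big(\Phi(|\alpha|)+\Phi(|\beta|)+\log^-|\beta|\big)\,ds<\infty .$$

Given the sign condition, (H) holds if $\alpha$, $\beta$ and $1/\beta$ are bounded. By de la Vallée Poussin's criterion, it also holds for periodic coefficients with $\alpha$, $\beta$ and $\log|\beta|$ locally integrable. Since $\beta\neq0$ almost everywhere, we have backward uniqueness: if $x_t=0$ for one $t$, then $x\equiv0$.

Let $\mathcal J=\{1,3,5,\dots\}$ if $\delta=1$, and $\mathcal J=\{0,2,4,\dots\}$ if $\delta=-1$. The **lap number** $V(\varphi)$ of $\varphi\in X$ is the least element of $\mathcal J\cup\{\infty\}$ which is not smaller than the number of sign changes of $\varphi$. The function $V$ is lower semicontinuous.

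**Theorem 2.1 (Finiteness Theorem).** *Assume (H), and let $x$ be a nontrivial solution of (1.1) on $[\tau,\infty)$.*

1. *There is no $t_0\ge\tau$ such that $x(t_0+n)=0$ for every integer $n\ge0$.*
2. *The zeros of $x$ in some half-line $[t_1,\infty)$ are isolated. In particular, $V(x_t)<\infty$ for all large $t$.*
3. *There are positive constants $T,N,c,\kappa$ such that $V(x_{\tau+T})<N$ and*
$$\|x_t\|\ge ce^{-\kappa(t-\tau)}\qquad\text{for }t\ge\tau .$$
*They can be chosen uniformly for $\tau\in\mathbf R$ and for $x_\tau$ in a compact subset of $X\setminus\{0\}$.*

**Corollary 2.2.** *Let $f\in C^1(\mathbf R^2)$, with $\partial_2f$ nowhere zero. Two bounded solutions of $\dot x(t)=f(x(t),x(t-1))$ on $[0,\infty)$ coincide if any one of the following holds:*

- *they agree at all large integers;*
- *they agree infinitely often in every interval $[t-1,t]$ with $t\ge 0$;*
- *their difference decays faster than every exponential.*

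**Proof.** The difference solves (1.1) with $\alpha$, $\beta$ and $1/\beta$ bounded and $\beta$ of one sign. Extend the coefficients as constants for $t<0$ and apply Theorem 2.1. ∎

The theorem rests on the next result, whose proof is deferred to Section 4.

**Proposition 2.3.** *Let $w_1,w_2,\dots$ be a uniformly integrable sequence of almost everywhere positive functions on $[0,1]$, with $\sup_k\int_0^1\log^-w_k\,ds<\infty$. Given $f_0\in L^\infty(0,1)$, define*
$$f_k(s)=\int_0^sw_k(r)f_{k-1}(r)\,dr,\qquad k\ge1. \tag{2.1}$$
*If $f_k(1)=0$ for every $k\ge1$, then $f_0=0$ almost everywhere.*

The substitution $y(t)=x(t)\exp\int_0^t\alpha$ preserves zeros and lap numbers, and turns (1.1) into
$$\dot y(t)=-b(t)y(t-1),\qquad b(t)=\beta(t)\exp\int_{t-1}^t\alpha(s)\,ds. \tag{2.2}$$
After rescaling the argument of $\Phi$ and choosing $K$ large, we have $b\in\mathcal B$, where
$$\mathcal B=\Big\{b\ \Big|\ \delta b>0\text{ a.e. and }\int_t^{t+1}\big(\Phi(|b|)+\log^-|b|\big)\,ds\le K\text{ for all }t\Big\}.$$
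This class is invariant under translation and reflection of time.

Convergence in $\mathcal B$ will mean weak $L^1$ convergence on bounded intervals. The class $\mathcal B$ is sequentially compact: the Dunford-Pettis theorem provides convergent subsequences, and their limits lie in $\mathcal B$ by Mazur's and Fatou's lemmas, since $\Phi+\log^-$ is convex. The method of steps shows that if coefficients converge in $\mathcal B$ and initial values converge in $X$, then the solutions converge locally uniformly.

There is a constant $W$ such that, for $b\in\mathcal B$ and intervals $Q$ of length $|Q|\le1$,
$$|Q|e^{-K/|Q|}\le\int_Q|b|\,ds\le W. \tag{2.3}$$
The lower bound is Jensen's inequality. The upper bound gives $\|y_{t+s}\|\le(1+W)\|y_t\|$ for $0\le s\le1$.

**Proposition 2.4 (Mallet-Paret and Sell [21]; see [20, Proposition 5.5]).** *Let $b$ be locally integrable with $\delta b>0$ almost everywhere, and let $y$ be a nontrivial solution of (2.2) on $[\tau,\infty)$. Then $V(y_t)$ is nonincreasing. If it is finite and constant for $t\ge t_1$, then $(y(t),y(t-1))\ne(0,0)$ for $t\ge t_1+3$.*

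For nontrivial $y$ we write $V_\infty(y)=\lim_{t\to\infty}V(y_t)$.

**Proof of Theorem 2.1, parts (1) and (2).** Suppose $y(t_0+n)=0$ for all $n\geq 0$. Then
$$f_k(s)=(-\delta)^ky(t_0+k+s),\qquad w_k(s)=|b(t_0+k+s)|$$
satisfy the hypotheses of Proposition 2.3. Hence $y_{t_0+1}=0$ and $y$ is trivial. This proves (1).

Let $Z$ be the closed set of accumulation points of the zeros of $y$. Between two zeros of $y$ in $[\tau,\infty)$ lies a zero of $y(\cdot-1)$. Thus $t\in Z$ and $t>\tau$ imply $t-1\in Z$, and the compact sets
$$Z_n=\{s\in[\tau,\tau+1]\mid s+n\in Z\},\qquad n\ge0,$$
decrease with $n$. If $Z$ were unbounded, they would all be nonempty and would have a common point, contrary to (1). This proves (2). ∎

In particular, $V_\infty(y)$ is always finite. The next two lemmas are variants of known properties of lap numbers; compare [20, Lemma 5.10] and [5], [19], [21]. We prove them for the class $\mathcal B$.

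**Lemma 2.5.** *Let $b^i\to b$ in $\mathcal B$, and let $y^i$ and $y$ be corresponding solutions on $[\tau,\infty)$ with $y^i_\tau\to y_\tau\ne0$. Then there is $T$ such that $V(y^i_T)\le V_\infty(y)$ for all large $i$.*

**Proof.** Take $T$ large with $y(T)y(T-1)\ne0$. There are finitely many zeros $s$ of $y$ in $(T-1,T)$, and $y(s-1)\ne0$ at each of them by Proposition 2.4. Hence $y$, and $y^i$ for large $i$, are strictly monotone in a fixed neighborhood of each $s$. So $y^i_T$ and $y_T$ have the same number of sign changes for large $i$. ∎

**Lemma 2.6.** *For each integer $N\ge1$ there is $C_N$ with the following property. If $b\in\mathcal B$ and $y$ is a solution on $[\tau,\infty)$ with $V(y_\tau)<N$, then*
$$\|y_s\|\le C_N^{1+t-s}\|y_t\|\qquad\text{for }t\ge s\ge\tau+N+1 .$$

**Proof.** It suffices to show that
$$|y(s)|\le C\max_{[s+1/2,\,s+3/2]}|y|\qquad\text{for }s\ge\tau+N. \tag{2.4}$$
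Indeed, taking $s\in[t-1,t-\frac12]$ in (2.4) gives $\|y_t\|\le C'\|y_{t+1/2}\|$ for $t\ge\tau+N+1$, and this can be iterated.

Normalize $|y(s)|=1$. Put $g_j(\theta)=y(s-j+\theta)$ for $|\theta|\le\frac12$ and $-1\le j\le N$, and let $\varepsilon=\max|g_{-1}|$. For $0\le j\le N$ and $u<v$ there is $\xi\in(u,v)$ with
$$g_{j-1}(v)-g_{j-1}(u)=-\delta g_j(\xi)\int_u^v|b(s-j+1+\theta)|\,d\theta. \tag{2.5}$$
Choosing $u$ and $v$ in the outer thirds of a closed interval $Q$ and using (2.3), we obtain by induction on $j$ that
$$\min_Q|g_j|\le C(j,|Q|)\,\varepsilon .$$
Put $c_j=(2W)^{-j}$ and $\eta=1/(2N)$. If $\varepsilon$ is below a threshold depending only on $N$ and $\mathcal B$, then for $0\le j<N$ there are points $u_j^\pm$ with
$$j\eta<\pm u_j^\pm<(j+1)\eta,\qquad |g_j(u^\pm_j)|\le c_j/2 .$$

We claim that in this case there are $j+1$ points of $[-j\eta,j\eta]$ at which $g_j$ alternates in sign and has modulus at least $c_j$. This holds for $j=0$. Given such points for $j<N$, adjoin $u_j^\pm$. The $j+2$ successive increments of $g_j$ alternate in sign and have modulus at least $c_j/2$, so (2.5) gives the claim for $j+1$.

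Thus $g_N$ has at least $N$ sign changes, whereas $V(y_{s-N+1/2})<N$. Hence $\varepsilon$ is not below the threshold, which is (2.4). ∎

Lemma 2.6, Ascoli's theorem and the semicontinuity of $V$ yield the following compactness property.

**(C)** *Let $b^i\in\mathcal B$, and let $y^i$ be corresponding solutions on $[\tau_i,\infty)$, where $\tau_i\to-\infty$, $V(y^i_{\tau_i})\le J$ and $\|y^i_0\|=1$. Along a subsequence, $b^i\to b\in\mathcal B$ and $y^i$ converges locally uniformly on $\mathbf R$ to an entire solution $y$ for $b$, with $V(y_t)\le J$ for all $t$.*

**Proof of Theorem 2.1, part (3).** Put $y(t)=x(\tau+t)\exp\int_\tau^{\tau+t}\alpha$. By (H), the exponential factors are equicontinuous on $[-1,0]$ and lie between $e^{-C(1+|t|)}$ and $e^{C(1+|t|)}$, uniformly in $\tau$. So it suffices to treat (2.2) with $\tau=0$, uniformly for $b\in\mathcal B$ and for $y_0$ in a compact subset of $X\setminus\{0\}$.

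If no $T$ and $N$ existed, there would be a sequence of such solutions with $V(y^i_i)\ge i$. A subsequence with convergent coefficients and initial values would contradict Lemma 2.5. Next, compactness and backward uniqueness give a positive lower bound for $\|y_t\|$ on $[0,T+N+1]$. For later times apply Lemma 2.6 with initial time $T$. ∎

## 3. Completeness and Floquet Theory

For $J\in\mathcal J$, let $H_J$ be the set of entire solutions with $V(x_t)\le J$ for all $t$. Let $E_J$ consist of zero and the entire solutions with $V(x_t)=J$ for all $t$.

**Theorem 3.1 (Completeness Theorem).** *Assume (H) and let $\tau\in\mathbf R$.*

1. *Each $E_J$ is a vector space, of dimension two if $J\ge1$ and dimension one if $J=0$. Also $H_J=\bigoplus_{I\le J}E_I$.*
2. *For every solution $x$ of (1.1) on $[\tau,\infty)$ there is a unique sequence $x^J\in E_J$ such that, for each $J$ and each $u\in H_J\setminus\{0\}$,*
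$$\Big\|x_t-\sum_{I\le J}x^I_t\Big\|=o(\|u_t\|)\qquad\text{as }t\to\infty .$$
*The maps $P_J:x_\tau\mapsto x^J_\tau$ are bounded projections on $X$. If every $x^J$ vanishes, then $x=0$.*
3. *The segments $x_\tau$, with $x\in E_J$ and $J\in\mathcal J$, span a dense subspace of $X$.*

For coefficients of period $\gamma>0$ we take $\tau=0$ and let $M:x_0\mapsto x_\gamma$ be the monodromy operator. Some power of $M$ is compact. Its nonzero eigenvalues are the Floquet multipliers, listed with algebraic multiplicity so that $|\lambda_1|\ge|\lambda_2|\ge\cdots$. Spaces are complexified when spectra are discussed.

**Corollary 3.2.** *Let $\alpha$ and $\beta$ have a common period $\gamma>0$. Suppose that $\beta$ is of one sign and that $\alpha$, $\beta$ and $\log|\beta|$ are locally integrable. Then the generalized eigenfunctions of the Floquet multipliers span a dense subspace of $X$, and no nonzero element of $X$ is annihilated by all their spectral projections.*

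*Moreover, for $J\in\mathcal J$ we have $|\lambda_{J+1}|>|\lambda_{J+2}|$, and $P_J$ is the spectral projection of $\{\lambda_J,\lambda_{J+1}\}$ (of $\lambda_1$ if $J=0$).*

We prove these results after three lemmas. The passage to (2.2) multiplies ratios $\|z_t\|/\|u_t\|$ by factors bounded above and below, so we may work with (2.2).

**Lemma 3.3.** *For each $J\in\mathcal J$ there is $\varepsilon>0$ with the following property. Let $b\in\mathcal B$ and $u\in H_J\setminus\{0\}$. If an entire solution $z$ satisfies $\|z_t-u_t\|\le\varepsilon\|u_t\|$ along a sequence $t\to-\infty$, then $z\in H_J$.*

**Proof.** By monotonicity of $V$, it is enough to find $\varepsilon$ and $T$ such that the inequality at a time $t$ implies $V(z_{t+T})\le J$. If there were none, then after translation and scaling we would have $b^i\in\mathcal B$, $u^i\in H_J$ and $z^i$ with
$$\|u^i_0\|=1,\qquad\|z^i_0-u^i_0\|\to0,\qquad V(z^i_i)>J .$$
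By (C), a subsequence of $u^i$ converges to a nontrivial solution $u$ with $V_\infty(u)\le J$. Then $z^i_0\to u_0$, contradicting Lemma 2.5. ∎

We shall twice use the following observation. A subspace of $X$ of dimension $J+2$ contains an element with $V>J$, since one can interpolate alternating signs at $J+2$ suitable points.

**Lemma 3.4.** *For every $b\in\mathcal B$, the set $H_J$ is a vector space of dimension $J+1$.*

**Proof.** Clearly $H_J$ is closed under scalar multiplication. Let $u,y\in H_J$ be linearly independent. The set $S=\{\lambda\in\mathbf R\mid u+\lambda y\in H_J\}$ is closed and contains $0$.

Take $\lambda\in S$ and put $w=u+\lambda y$. If $\|y_t\|/\|w_t\|$ is bounded along a sequence $t\to-\infty$, then Lemma 3.3 gives $w+\mu y\in H_J$ for small $|\mu|$. Otherwise $\|w_t\|/\|y_t\|\to0$ as $t\to-\infty$, and Lemma 3.3, applied to $\mu y$, gives $w+\mu y\in H_J$ for all $\mu\ne0$. So $S$ is open, $S=\mathbf R$, and $H_J$ is a vector space. The observation above gives $\dim H_J\le J+1$.

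The solutions starting at time $-i$ from polynomials of degree at most $J$ form a space of dimension $J+1$ on which $V\le J$. Choose a basis whose segments at time $0$ have norm one and lie at distance one from the span of their predecessors. By (C) these bases converge, along a subsequence, to $J+1$ independent elements of $H_J$. ∎

**Lemma 3.5.** *If $u$ and $z$ are nontrivial solutions on $[\tau,\infty)$ with $V_\infty(u)<V_\infty(z)$, then $\|z_t\|/\|u_t\|\to0$ as $t\to\infty$.*

**Proof.** Increasing $\tau$, we may assume that both lap numbers are constant. Let $J=V_\infty(u)$ and $R(t)=\|z_t\|/\|u_t\|$. If $R(t)\not\to0$, there are $t_i\to\infty$ and $C$ such that $R(t)\le CR(t_i)$ for $\tau\le t\le t_i$. (If $R$ is unbounded, take running maxima.)

By (C), along a subsequence, $u(t_i+\cdot)/\|u_{t_i}\|$ and $z(t_i+\cdot)/\|z_{t_i}\|$ converge to nontrivial entire solutions $\bar u$ and $\bar z$ of one limiting equation. For that equation $\bar u\in H_J$, and $\|\bar z_t\|\le C\|\bar u_t\|$ for $t\le0$. Lemma 3.3 gives $\bar u+\varepsilon C^{-1}\bar z\in H_J$, so $\bar z\in H_J$ by Lemma 3.4. Lemma 2.5 now gives $V_\infty(z)\le J$, a contradiction. ∎

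**Proof of Theorem 3.1.** We may take $\tau=0$, and we identify a solution with its segment at time $0$. Let $F_J$ consist of zero and the solutions on $[0,\infty)$ with $V_\infty>J$.

The set $F_J$ is closed by Lemma 2.5. It is a subspace, since if $z,z'\in F_J$ and $u=z+z'\notin F_J$, then Lemma 3.5 would give $\|u_t\|=o(\|u_t\|)$. Clearly $H_J\cap F_J=\{0\}$.

Let $\varphi\in X\setminus H_J$. For each $i$, the space $H_J+\mathbf R\varphi$ of dimension $J+2$ contains a solution $z^i$ with $\|z^i_0\|=1$ and $V(z^i_i)>J$. By Lemma 2.5, a limit point of the $z^i_0$ is a nonzero element of $F_J$. Hence $\varphi\in H_J+F_J$, and
$$X=H_J\oplus F_J .$$
Let $Q_J$ be the bounded projection onto $H_J$ along $F_J$. For $J=\min\mathcal J$, put $H_{J-2}=\{0\}$, $F_{J-2}=X$ and $Q_{J-2}=0$. By definition $E_J=H_J\cap F_{J-2}$. Therefore $H_J=H_{J-2}\oplus E_J$, which proves (1).

The operator $P_J=Q_J-Q_{J-2}$ is a projection onto $E_J$. With this choice the remainder in (2) lies in $F_J$, and Lemma 3.5 gives the estimate. If two sequences satisfy the estimate, the difference $u\in H_J$ of their partial sums satisfies $\|u_t\|=o(\|u_t\|)$ unless it is zero, so the sequence is unique. Finally $\bigcap_JF_J=\{0\}$ by Theorem 2.1. This proves (2).

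For (3), suppose that a nonzero signed measure $\nu$ on $[-1,0]$ annihilates every $H_J$. Put $v(s)=\nu([s,0])$ on $[-1,0]$, and extend $v$ by
$$v(t)=v(-1)-\int_t^{-1}b(s+1)v(s+1)\,ds,\qquad t\le-1 .$$
For every entire solution $y$ and every $t\le-1$,
$$\int y_0\,d\nu=v(t)y(t)-\int_t^{t+1}v(s)b(s)y(s-1)\,ds. \tag{3.1}$$
Indeed, this is Fubini's theorem for $t=-1$, and the right-hand side has derivative zero.

The function $t\mapsto v(-t)$ is a solution on $[2,\infty)$ of (2.2) with the coefficient $b(1-t)$, which belongs to $\mathcal B$. This solution is nontrivial. Otherwise $v(-1)=0$ and $v=0$ almost everywhere on $[-1,0]$, which would force $\nu=0$. By Theorem 2.1 we may therefore fix $t\le-2$ such that $\theta\mapsto v(t+1+\theta)$ has finitely many zeros in $[-1,0]$. Let $\theta_1<\dots<\theta_r$ be its sign changes in $(-1,0)$, and take $J\in\mathcal J$ with $J>r$.

We use a theorem of Jones and Karlovitz [15]. Suppose that $G\subseteq X$ has dimension $J+1$ and that its elements have at most $J$ sign changes. Then for any nodes $-1=\theta_0<\theta_1<\dots<\theta_{J+1}=0$ there is $\varphi\in G$ with $\|\varphi\|=1$ and $(-1)^i\varphi\ge0$ on $[\theta_i,\theta_{i+1}]$ for $0\le i\le J$.

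Apply this to $G=\{y_t\mid y\in H_J\}$, and let the additional nodes $\theta_{r+1},\dots,\theta_J$ tend to $0$. The functions $\varphi$ vanish at these nodes. A limit point gives a nontrivial $y\in H_J$ such that $y(t)=0$ and $v(s)y(s-1)$ does not change sign on $[t,t+1]$. The right-hand side of (3.1) is then nonzero, while the left-hand side is zero. Thus no such $\nu$ exists, and (3) follows from the Hahn-Banach theorem. ∎

**Proof of Corollary 3.2.** We return to (1.1). Translation by $\gamma$ preserves $H_J$ and $F_J$, so $M$ commutes with each $P_J$ and is invertible on $E_J$. For each eigenvalue $\lambda$ of $M|_{E_J}$ there is a real $\varphi\in E_J$ with $|\lambda|^{-n}\|M^n\varphi\|$ bounded above and away from zero. By Lemma 3.5, if $I>J$ then all eigenvalues on $E_I$ are strictly smaller in modulus than those on $E_J$.

Let $\psi$ be a generalized eigenfunction of a multiplier $\lambda$. Each nonzero $P_J\psi$ is a generalized eigenfunction of the same $\lambda$, so at most one of them is nonzero. By Theorem 3.1(2), $\psi$ lies in a single $E_J$. Hence the spaces $E_J$ account for all multipliers, with their multiplicities, in the stated order.

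The closed invariant subspace $\ker P_J$ contains no eigenfunction of the multipliers belonging to $E_J$. Since a power of $M$ is compact, $P_J$ is their spectral projection. The remaining claims are parts (2) and (3) of Theorem 3.1. ∎

**Remark.** Corollary 3.2 applies to the linearization about every periodic solution of the nonlinear equation in Corollary 2.2.

## 4. The Proof of Proposition 2.3

Fix $K$ and $W$ with $\int_0^1\log^-w_k\le K$ and $\int_0^1w_k\le W$ for all $k$, and put $d\mu=w_1\,ds$. Let $\Pi_n$ be the space of functions $p=p^{[1]}$ for which there are absolutely continuous $p^{[1]},\dots,p^{[n]}$ with
$$\frac{d}{ds}p^{[k]}=w_{k+1}\,p^{[k+1]}\quad(1\le k<n),\qquad p^{[n]}\text{ constant}.$$
The values of the $p^{[k]}$ at any one point can be prescribed freely. A basis of $\Pi_n$ consists of $p_0=1$ and
$$p_j(s)=\int_0^sw_2(s_1)\int_0^{s_1}w_3(s_2)\cdots\int_0^{s_{j-1}}w_{j+1}(s_j)\,ds_j\cdots ds_1,\qquad1\le j<n .$$
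For $f_k$ as in (2.1) and $p\in\Pi_n$, integration by parts gives
$$\int_a^cf_0\,p\,d\mu=\sum_{k=1}^n(-1)^{k-1}\Big[f_k\,p^{[k]}\Big]_a^c. \tag{4.1}$$
Thus $f_0$ is $\mu$-orthogonal to $\Pi_n$ on $[0,1]$ if and only if $f_1(1)=\dots=f_n(1)=0$.

Let $D_n(t_1,\dots,t_n)=\det\big(p_{j-1}(t_i)\big)$. Subtracting consecutive rows and using multilinearity, one finds by induction that for $t_1\le\dots\le t_n$,
$$D_n(t_1,\dots,t_n)=\int\prod_{k=2}^n\ \prod_{i=1}^{n+1-k}w_k(t^k_i)\,dt^k_i. \tag{4.2}$$
The integral is over all interlacing arrays
$$t^1_i=t_i,\qquad t_i^{k-1}\le t_i^k\le t^{k-1}_{i+1}.$$
In particular, $D_n$ has everywhere the sign of $\prod_{i<j}(t_j-t_i)$.

The main estimate is contained in the following lemma.

**Lemma 4.1.** *Let $0\le a<c\le1$. Suppose that $\sigma:(a,c)\to\{-1,1\}$ has finitely many jumps in each compact subinterval. Then $\int_a^c\sigma p\,d\mu\ne0$ for some $n$ and some $p\in\Pi_n$.*

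**Proof.** After an affine change of variable, which alters only the constants in the hypotheses, we may take $(a,c)=(0,1)$. Suppose that all the integrals vanish. Fix
$$\Lambda>\big(16e^{4K+1}(W+1)\big)^5. \tag{4.3}$$
By uniform integrability there is $\varepsilon\in(0,\frac12)$ such that the set $A=[0,\varepsilon]\cup[1-\varepsilon,1]$ satisfies $\int_Aw_k\le1/\Lambda$ for all $k$. Let $\tau_1,\dots,\tau_r$ be the jumps of $\sigma$ in $I=(\varepsilon,1-\varepsilon)$. For large $m$ put $n=m+r$, and define
$$F(t_1,\dots,t_m)=D_n(\tau_1,\dots,\tau_r,t_1,\dots,t_m),$$
$$Z=\int_{[0,1]^m}|F|\,d\mu^m,\qquad Z_A=\int_{A^m}|F|\,d\mu^m>0 .$$
We show that orthogonality makes $Z_A$ nearly as large as $Z$, and that this is incompatible with (4.2).

*Step 1: comparison of $Z$ and $Z_A$.* Fix all the variables of $F$ but one in $A$. As a function of the remaining variable, $F$ belongs to $\Pi_n$, and $\sigma F$ does not change sign on $I$. Orthogonality gives, in that variable,
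$$\int_I|F|\,d\mu\le\int_A|F|\,d\mu. \tag{4.4}$$
Now let $p\in\Pi_n$ vanish at $\tau_1,\dots,\tau_r$. Lagrange interpolation gives
$$F(t_1,\dots,t_m)\,p(s)=\sum_{i=1}^mp(t_i)\,F(t_1,\dots,t_{i-1},s,t_{i+1},\dots,t_m).$$
Indeed, for distinct $t_i\in A$ both sides belong to $\Pi_n$ and agree at $n$ distinct points. Take absolute values and integrate over $s\in I$ and $(t_1,\dots,t_m)\in A^m$. By (4.4),
$$Z_A\int_I|p|\,d\mu\le mZ_A\int_A|p|\,d\mu .$$
Thus $\int_0^1|p|\,d\mu\le(m+1)\int_A|p|\,d\mu$ for every such $p$. This applies to $F$ in each variable, for all values of the other variables. Hence
$$Z\le(m+1)^mZ_A\le2^{n^2}Z_A. \tag{4.5}$$

*Step 2: a lower bound for $Z$.* Let $h=1/(4n)$. For large $n$ there are points $a_1<\dots<a_n$ in $[0,1-2h]$, with gaps at least $2h$, which include all the $\tau_j$. Define disjoint cells
$$C_{2i-1}=[a_i,a_i+h),\qquad C_{2i}=[a_i+h,a_i+2h).$$
Every array with $t^k_i\in C_{2i+k-2}$ is interlacing. In the integral defining $Z$, restrict the $m$ variables to the $m$ odd-numbered cells containing no $\tau_j$, one to each cell. In (4.2), restrict $t^k_i$ to $C_{2i+k-2}$. The resulting integral is a product of at most $n(n+1)/2$ integrals over cells.

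By Jensen's inequality,
$$\int_{C_j}w_k\ge h\exp\Big(-h^{-1}\int_{C_j}\log^-w_k\Big).$$
For each $k$ the cells used are disjoint, so the exponential factors belonging to $w_k$ have product at least $e^{-K/h}$. Therefore
$$Z\ge(4n)^{-n(n+1)/2}e^{-4Kn^2}\ge n^{-n(n-1)/2}\big(8e^{4K}\big)^{-n^2}. \tag{4.6}$$

*Step 3: an upper bound for $Z_A$.* Let $(t_1,\dots,t_m)\in A^m$, with $l$ of the coordinates in $[0,\varepsilon]$. Arrange the $n$ arguments of $D_n$ in increasing order. Interlacing implies $t^1_i\le t^k_i\le t^1_{i+k-1}$. Thus in every array occurring in (4.2), at least
$$\binom l2+\binom{m-l}2\ge\frac{m^2}4-\frac m2\ge\frac{n^2}5$$
of the integration variables lie in $A$, provided that $m$ is large.

Let $\tilde w_k=\Lambda w_k$ on $A$ and $\tilde w_k=w_k$ on $I$, so that $\int_0^1\tilde w_k\le W+1$. The integrand of (4.2) is at most $\Lambda^{-n^2/5}\prod\tilde w_k(t^k_i)$. Discard all constraints except that the entries of each row increase. Using $n^j/j!\le e^n$, we obtain
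$$|F|\le\Lambda^{-n^2/5}\prod_{j=1}^{n-1}\frac{(W+1)^j}{j!}\le n^{-n(n-1)/2}\big(e(W+1)\Lambda^{-1/5}\big)^{n^2}\qquad\text{on }A^m. \tag{4.7}$$
Since $\mu(A)\le1$, the same bound holds for $Z_A$.

Combining (4.5), (4.6) and (4.7) gives $\Lambda^{1/5}\le16e^{4K+1}(W+1)$, which contradicts (4.3). ∎

To pass from sign functions to an arbitrary $f_0$, we adapt the idea, found in Borwein [3] and in Kroó and Peherstorfer [18], that density of a Markov system is reflected in the spacing of its extremal points.

**Proof of Proposition 2.3.** The Hobby-Rice theorem [14] states that any $n$ integrable functions on $[0,1]$ are annihilated by a function with values $\pm1$ and at most $n$ jumps. So for each $n$ there is such a function $\sigma^n$ which is $\mu$-orthogonal to $\Pi_n$. Let $\sigma^n_k$ denote its iterated integrals (2.1).

Consider any $g_0\in L^\infty$ which is $\mu$-orthogonal to $\Pi_n$ and satisfies $\sigma^ng_0>0$ almost everywhere. Its iterated integrals $g_1,\dots,g_n$ vanish at $0$ and $1$. Let $z_k$ be the number of zeros of $g_k$ in $(0,1)$, where by zeros of $g_0$ we mean jumps of $\sigma^n$. Strictly between two zeros of $g_k$ lies a zero of $g_{k-1}$, so $z_{k-1}\ge z_k+1$. As $z_0\le n$ and $z_n\ge0$, equality holds throughout, and the zeros interlace. In particular:

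$(*)$ *For $1\le k\le n$, an interval containing $k+1$ jumps of $\sigma^n$ contains a zero of $g_k$.*

Pass to a subsequence along which, for every open interval with rational endpoints, the number of jumps of $\sigma^n$ in that interval has a finite or infinite limit. Let $S$ be the closed set of points of $[0,1]$ such that the limit is infinite for every such interval containing the point. We claim that $S=[0,1]$.

Otherwise let $(a,c)$ be a component of $(0,1)\setminus S$. The number of jumps is bounded on each compact subinterval of $(a,c)$. Hence a further subsequence converges almost everywhere on $(a,c)$ to a function $\sigma$ as in Lemma 4.1.

For fixed $k\ge1$ the functions $\sigma^n_k$ are equicontinuous, since their derivatives are bounded in modulus by $W^{k-1}w_k$. Each of $a$ and $c$ lies in $S\cup\{0,1\}$. By $(*)$ with $g_0=\sigma^n$, each is therefore a limit of zeros of $\sigma^n_k$. Hence $\sigma^n_k(a)\to0$ and $\sigma^n_k(c)\to0$. Now (4.1) gives $\int_a^c\sigma p\,d\mu=0$ for every $p\in\bigcup_j\Pi_j$, contrary to Lemma 4.1. This proves the claim.

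Finally, let $f_0$ be as in the proposition, scaled so that $\|f_0\|_\infty<1$. Let $Q\subseteq(0,1)$ be an open interval, and choose $n$ such that $Q$ contains two jumps of $\sigma^n$. Apply $(*)$ to $\sigma^n$ and to $\sigma^n-f_0$. There are $s,s'\in Q$ with $\sigma^n_1(s)=0$ and $f_1(s')=\sigma^n_1(s')$, whence $|f_1(s')|\le\mu(Q)$. As $Q$ is arbitrary and $f_1$ is continuous, $f_1\equiv0$. Thus $f_0=0$ almost everywhere. ∎

**Remark.** The logarithmic bound cannot be dropped, or even replaced by growth of order $\log^2t$. Let $\omega_k=k\log^2(k+1)$ for $k\ge0$, and put $w_1=1$ and $w_{k+1}(s)=e^{-(\omega_k-\omega_{k-1})s}$. Then $\Pi_n$ is spanned by the functions $e^{-\omega_ks}$ with $k<n$. Since $\sum_{k\ge1}1/\omega_k<\infty$, Müntz's theorem on an interval away from the origin (see [4], [7]) shows that these exponentials are annihilated by some nonzero $f_0\in L^\infty(0,1)$.

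Set $b(k+s)=w_k(s)$ and $y(k+s)=(-1)^kf_k(s)$ for $k\ge1$ and $0\le s<1$. Then $y$ is a nontrivial solution of (2.2) on $[2,\infty)$. It vanishes at the integers, and it is small because $|f_k|\le\|f_0\|_\infty/k!$. Here $0<b\le1$ and $\int_t^{t+1}\log^-b=O(\log^2t)$.

We do not know whether integrability of $\log|\beta|$ can be omitted in the periodic case.

## 5. Convergence of Floquet Series

For periodic coefficients we call $\sum_Jx^J$ the **Floquet series** of $x$. By Corollary 3.2, its terms are combinations of Floquet solutions. Consider the condition
$$\inf_{q\ge1}\ q^{5/4}\operatorname{dist}(q/\gamma,\mathbf Z)>0, \tag{5.1}$$
where $q$ runs over the integers. By the Borel-Cantelli lemma it holds for almost every $\gamma>0$.

**Theorem 5.1.** *Let $\gamma$ satisfy (5.1). Let $\alpha$ be continuous and let $\beta$ be $C^3$ and nowhere zero, both of period $\gamma$. Then there is $C$ such that, for all large $J\in\mathcal J$, every solution of (1.1) on $[0,\infty)$ satisfies*
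$$\Big\|x_t-\sum_{I\le J}x^I_t\Big\|\le C\Big(\frac CJ\Big)^{t-4}\|x_0\|\qquad\text{for }t\ge4 .$$
*In particular, the Floquet series converges to $x_t$ in $X$ for every $t>4$.*

We first make the delay coefficient constant. Let $\ell_q$ be the Fourier coefficients of $\log|\beta|$, so that $\sum q^6|\ell_q|^2<\infty$. By (5.1) and the Cauchy-Schwarz inequality,
$$g(t)=\sum_{q\ne0}\frac{\ell_q\,e^{2\pi iqt/\gamma}}{1-e^{-2\pi iq/\gamma}}$$
is a real $C^1$ function, and $\log|\beta(t)|=\ell_0+g(t)-g(t-1)$. Let $\alpha_0$ be the mean of $\alpha$. The substitution $x(t)=e^{g(t)-\alpha_0t}y(t)$ gives
$$\dot y(t)+a(t)y(t)+c\,y(t-1)=0, \tag{5.2}$$
where $c=\delta e^{\ell_0+\alpha_0}$, and $a=\alpha+\dot g-\alpha_0$ is continuous and periodic with mean zero. It suffices to prove the theorem for (5.2).

Define $R_k=(2k+1)\pi+\delta\pi/2$ and $\sigma_k=\log(R_k/|c|)$. Let $L_k:H^1(\mathbf R)\to L^2(\mathbf R)$ be given by
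$$(L_ku)(t)=\dot u(t)-\sigma_ku(t)+\delta R_k\,u(t-1).$$
With $u=e^{\sigma_kt}y$, equation (5.2) reads $(L_k+a)u=0$.

**Lemma 5.2.** *For large $k$ and $0\le\kappa\le1$, the operator $L_k+\kappa a$ is invertible. The inverses are bounded on $L^2(\mathbf R)$ uniformly in $k$ and $\kappa$.*

**Proof.** The symbol of $L_k$ is $m_k(\xi)=i\xi-\sigma_k+\delta R_ke^{-i\xi}$. Write $|\xi|=R_k+\eta$. Since $\sigma_k^2=o(R_k)$, for large $k$ we have
$$|m_k(\xi)|\ge\Big|\sqrt{\xi^2+\sigma_k^2}-R_k\Big|\ge|\eta|/2\qquad\text{if }|\eta|\ge1 .$$
By the choice of $R_k$,
$$|m_k(\xi)|/R_k\to2|\cos(\eta/2)|\qquad\text{uniformly for bounded }\eta .$$
Thus $|m_k|\ge\frac12$ and $\|L_k^{-1}\|\le2$ for large $k$.

Fix a real $\omega\notin2\pi\mathbf Z$. We claim that $\inf_\xi|m_k(\xi)m_k(\xi+\omega)|\to\infty$. Otherwise both factors are bounded at points $\xi_k$, along a subsequence. The corresponding $\eta_k$ are then bounded, and both $\cos(\eta_k/2)$ and $\cos((\eta_k\pm\omega)/2)$ tend to zero, the sign being that of $\xi_k$. This is impossible. Hence
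$$\|L_k^{-1}e^{i\omega t}L_k^{-1}\|\to0 .$$

Since $a$ has mean zero, it is a uniform limit of combinations of the functions $e^{2\pi iqt/\gamma}$ with $q\ne0$. As $\gamma$ is irrational, none of these frequencies lies in $2\pi\mathbf Z$. Therefore $\|(aL_k^{-1})^2\|\to0$, and
$$(L_k+\kappa a)^{-1}=L_k^{-1}\big(I-\kappa aL_k^{-1}\big)\big(I-\kappa^2(aL_k^{-1})^2\big)^{-1}$$
exists and is uniformly bounded. ∎

**Proof of Theorem 5.1.** Take $k$ large, and write $\sigma=\sigma_k$ and $\rho=e^{-\sigma\gamma}$.

Equation (5.2), with $\kappa a$ in place of $a$, has no multiplier of modulus $\rho$. Such a multiplier would give a nonzero solution of $(L_k+\kappa a)u=0$ with $|u|$ periodic. Cutting $u$ off outside $[-n,n]$ would produce functions of unbounded $L^2$ norm with bounded images, contrary to Lemma 5.2.

The monodromy operator depends continuously in norm on $\kappa$. So the number $n_k$ of multipliers of (5.2) with $|\lambda|>\rho$ is the same as for $a=0$. It is thus the number of roots of $\zeta+ce^{-\zeta}=0$ with $\operatorname{Re}\zeta>-\sigma$, or equivalently with $|\zeta|<R_k$.

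The large roots are simple and form conjugate pairs, one pair of modulus $2\pi j+\delta\pi/2+o(1)$ for each large integer $j$; see [2], [9]. The number of real roots, with multiplicity, is even if $\delta=1$ and is one if $\delta=-1$. Hence $J_k=n_k-1$ lies in $\mathcal J$, and $J_{k+1}=J_k+2$. So the $J_k$ exhaust the large elements of $\mathcal J$, and $e^{-\sigma_k}\le C/J_k$. By Corollary 3.2, the spectral projection $Q$ of the region $|\lambda|>\rho$ equals $\sum_{I\le J_k}P_I$.

Let $y$ solve (5.2) on $[0,\infty)$. Fix a smooth function $\chi$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Substituting $\chi y$ in the left-hand side of (5.2) gives a function $h$ supported in $[0,2]$, with $|h|\le C\|y_0\|$. Put
$$r=e^{-\sigma t}(L_k+a)^{-1}(e^{\sigma t}h).$$
Then $\|e^{\sigma t}r\|_{L^2}\le Ce^{2\sigma}\|y_0\|$, and $z=\chi y-r$ is an entire solution of (5.2).

Outside $[0,2]$ the function $r$ solves (5.2). Thus $\|r_t\|\le C\|r\|_{L^2(t-2,t)}$ for $t\ge3$ and for $t\le0$. Consequently
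$$\|r_t\|\le Ce^{-\sigma(t-4)}\|y_0\|\qquad\text{for }t\ge3, \tag{5.3}$$
with $C$ independent of $k$, and $\|r_t\|=o(e^{-\sigma t})$ as $t\to\pm\infty$.

Since $z=-r$ for $t\le0$, we have
$$(I-Q)z_0=M^n(I-Q)z_{-n\gamma}\to0\qquad\text{as }n\to\infty,$$
where $M$ is the monodromy operator of (5.2). Since $y-z=r$ for $t\ge1$, we have $\|M^n(y_0-z_0)\|=o(\rho^n)$, and so $Q(y_0-z_0)=0$. Hence $z_0=Qy_0$, that is, $z=\sum_{I\le J_k}y^I$. Now (5.3) is the required estimate. ∎

## 6. Divergence of Floquet Series

Some arithmetic condition is necessary in Theorem 5.1.

**Theorem 6.1.** *Let $\gamma>0$ be irrational, and suppose that $|\gamma^{-1}-p/q|<e^{-3q}$ for infinitely many reduced fractions $p/q$. Then for a residual set of $x_0\in X$, the Floquet series of the solution of (1.2) satisfies*
$$\sup_J\|x^J_t\|=\infty\qquad\text{for every }t\ge0 .$$

Such periods form a residual subset of $(0,\infty)$. We show that boundedness of the terms would force $\log\|x_t\|$ to be nearly convex in $t$, and then construct solutions for which it is far from convex. Both lemmas below concern (1.2) with $\gamma$ as in the theorem.

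**Lemma 6.2.** *Suppose that $\sup_J\|M^dP_J\|<\infty$ for some integer $d\ge0$. Then there is $C$ such that*
$$\|M^N\varphi\|\le(N/\rho_0)^C\big(\rho_0^N\|\varphi\|+\rho_0^{-N}\|M^{2N+2}\varphi\|\big)$$
*for all integers $N\ge C$, all $\rho_0\in(0,1]$ and all complex-valued $\varphi$.*

**Proof.** If $j\gamma\ge1$, then $M^j$ extends to the Hilbert space $\mathbf C\times L^2(-1,0)$ and maps it boundedly into $H^1(-1,0)$. The extension is therefore a Hilbert-Schmidt operator. By Schur's inequality, $\sum_k|\lambda_k|^\nu<\infty$ with $\nu=2j$.

On $E_J$ we have $(M-\lambda_J)(M-\lambda_{J+1})=0$. Reducing $M^{\nu+1}$ by this relation shows that its norm on $E_J$ is at most $C|\lambda_J|^\nu$. With $D=d+\nu+1$, it follows that $\sum_J\|M^DP_J\|<\infty$. For $z\notin\operatorname{spec}M$,
$$M^D(z-M)^{-1}=\sum_J\frac{(z-\lambda_J-\lambda_{J+1}+M)M^DP_J}{(z-\lambda_J)(z-\lambda_{J+1})},$$
because both sides are bounded and agree on every $E_J$, and these spaces have dense span. Hence
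$$\|M^D(z-M)^{-1}\|\le C\operatorname{dist}(z,\operatorname{spec}M)^{-2}\qquad\text{for }|z|\le2. \tag{6.1}$$

At most $C\rho_0^{-\nu}$ multipliers have modulus at least $\rho_0/2$. So there is $\rho\in[\rho_0,(1+1/N)\rho_0]$ such that the circle $|z|=\rho$ has distance at least $c\rho_0^{\nu+1}/N$ from the spectrum, with $c>0$ fixed. Put $L=2N+2$. Since
$$(z-M)^{-1}(I-z^{-L}M^L)=\sum_{l=0}^{L-1}z^{-l-1}M^l,$$
we have for $N\ge D$ that
$$M^N\varphi=\frac1{2\pi i}\oint_{|z|=\rho}z^{N-D}M^D(z-M)^{-1}\big(\varphi-z^{-L}M^L\varphi\big)\,dz .$$
The lemma follows from (6.1) and $\rho_0^N\le\rho^N\le e\rho_0^N$. ∎

**Lemma 6.3.** *There are $c>0$ and arbitrarily large integers $n$ for which (1.2) has a complex solution on $[0,\infty)$ with*
$$\frac{\|x_{2n}\|}{\|x_0\|}=n^{-10n}e^{O(n)},\qquad\|x_n\|^2\ge ce^{\sqrt n}\,\|x_0\|\,\|x_{2n}\|. \tag{6.2}$$

**Proof.** Let $b(t)=2+\cos(2\pi t/\gamma)$ and $G_k(s)=\sum_{j=0}^{k-1}\log b(s+j)$. We have
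$$\log(2+\cos\theta)=c_0+\sum_{l\ge1}c_l\cos l\theta,\qquad c_l=\frac{2(-1)^{l-1}(2-\sqrt3)^l}{l}.$$
Take $p/q$ as in the theorem, with $q$ large, and let $v=\gamma^{-1}-p/q$. Averaging over the rotation by $p/q$ retains only the harmonics divisible by $q$. Since $q|v|=o(|c_q|)$, we obtain
$$G_q(s)=qc_0+qc_q\big(\cos(2\pi qs/\gamma)+o(1)\big)$$
uniformly in $s$ as $q\to\infty$. Choose $s_0\in[\frac13,\frac23]$ with $2\pi qs_0/\gamma\equiv\pm\pi/2$ modulo $2\pi$, the sign being such that
$$G_q(s_0+lq)=qc_0+q|c_q|\big(\sin(2\pi lq^2|v|)+o(1)\big)$$
for all integers $l$.

Put $n=q\lfloor1/(2q^2|v|)\rfloor\ge e^{3q}/(3q)$. Summing over half a period and over a full period of the sine gives
$$G_n(s_0)=nc_0+\big(2/\pi+o(1)\big)|c_q|n,\qquad G_{2n}(s_0)=2nc_0+o(|c_q|n).$$
As $(2-\sqrt3)^2e^3>1$, we have $|c_q|^2n\to\infty$. Thus for large $q$,
$$2G_n(s_0)-G_{2n}(s_0)\ge|c_q|n\ge\sqrt n. \tag{6.3}$$

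We now solve the equation backward from a rapidly oscillating function. Let $\xi=n^5$ and $I=[s_0-1/n,s_0+1/n]$. Put $A_{2n}(s)=(1-n^2(s-s_0)^2)^{2n+1}$ on $I$, and zero elsewhere. For $k=2n,\dots,1$ define
$$A_{k-1}=A_k+\frac1{i\xi}\big(A_k'+(G_k-G_{2n})'A_k\big).$$
Each $A_k$ is of class $C^k$ and is supported in $I$. The functions
$$f_k(s)=(i\xi)^{2n-k}e^{i\xi s+G_k(s)-G_{2n}(s)}A_k(s)$$
satisfy $f_k'(s)=b(s+k-1)f_{k-1}(s)$ and vanish near $s=0$ and $s=1$. Hence
$$x(k-1+s)=(-1)^kf_k(s),\qquad0\le s\le1,\quad0\le k\le2n,$$
defines an exact solution up to time $2n$, which we continue forward.

To estimate it, use the submultiplicative norms
$$|A|_k=\sum_{l=0}^k\frac{n^{-2l}}{l!}\max_I|A^{(l)}|,\qquad k\le 2n .$$
We have $|A_{2n}|_{2n}\le(1+1/n)^{4n+2}\le C$ and $|A'|_{k-1}\le2n^3|A|_k$. Since $\log b$ is bounded and analytic in a strip, Cauchy's estimates give $|(G_k-G_{2n})'|_k\le Cn$. Therefore
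$$|A_{k-1}-A_k|_{k-1}\le Cn^{-2}|A_k|_k .$$
It follows that the $|A_k|_k$ are uniformly bounded and that $\max|A_k-A_{2n}|=O(1/n)$.

Also, each $G_k$ with $k\le 2n$ varies by $O(1)$ on $I$. So $\|x_k\|$ lies between fixed positive multiples of
$$\xi^{2n-k}e^{G_k(s_0)-G_{2n}(s_0)} .$$
Taking $k=0,n,2n$ and using (6.3) gives (6.2). ∎

**Proof of Theorem 6.1.** Suppose that $\sup_J\|M^dP_J\|<\infty$ for some $d$. Take $x$ from Lemma 6.3, let $N=\lfloor n/\gamma\rfloor$, and define $\rho_0$ by $\rho_0^{2N}=\|x_{2n}\|/\|x_0\|$. By (6.2), $\rho_0$ is comparable to $n^{-5\gamma}$. Also
$$\|x_n\|\le C\|M^Nx_0\|,\qquad\|M^{2N+2}x_0\|\le C\|x_{2n}\|.$$
Lemma 6.2 gives $\|x_n\|^2\le n^C\|x_0\|\,\|x_{2n}\|$, which contradicts (6.2) for large $n$.

Thus $\sup_J\|M^dP_J\|=\infty$ for every $d$. By the uniform boundedness principle, there is a residual set of $x_0\in X$ for which $\sup_J\|x^J_{d\gamma}\|=\infty$ for all $d$. A bound at one time $t$ would imply a bound at each later time, and the theorem follows. ∎
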